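# A short proof of convergence for the variational BDF2 scheme in metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matthes and Plazotta proved that the variational BDF2 scheme for a semiconvex energy on a complete metric space converges to the gradient flow with error $O(\sqrt\tau)$. We give a short, self-contained proof, which also removes their assumption that the time grids are nested. A separate final section shows that the exponent $1/2$ is sharp, and that it improves to $1$ for initial data of finite slope.

## 1. The theorem

Let $(X,d)$ be a complete metric space and let $E:X\to(-\infty,\infty]$ have nonempty domain $D=\{E<\infty\}$. Put
$$\Psi_{\tau,x,y}(w)=\frac1\tau d^2(y,w)-\frac1{4\tau}d^2(x,w)+E(w).$$
We use the hypotheses of Matthes and Plazotta [8], writing $\kappa$ for their $-\lambda$.

* **(E1)** $E$ is lower semicontinuous.
* **(E2)** There are $\tau_*>0$, $x_*\in X$ and $c_*\in\mathbb R$ such that $E\ge c_*-\frac1{2\tau_*}d^2(x_*,\cdot)$.
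* **(E3)** There is $\kappa\ge0$ with $\kappa\tau_*\le\frac12$ and the following property. For all $\tau\in(0,\tau_*)$ and $x,y,\gamma_0,\gamma_1\in D$, there is a curve $(\gamma_s)_{s\in[0,1]}$ from $\gamma_0$ to $\gamma_1$ along which $\psi=\Psi_{\tau,x,y}$ satisfies
$$\psi(\gamma_s)\le(1-s)\psi(\gamma_0)+s\psi(\gamma_1)-\frac12\Big(\frac3{2\tau}-\kappa\Big)s(1-s)\,d^2(\gamma_0,\gamma_1).$$

A *discrete solution* with step $\tau\in(0,\tau_*)$ is a sequence $(u_k)_{k\ge-1}$ in $D$ such that $u_k$ minimizes $\Psi_{\tau,u_{k-2},u_{k-1}}$ for every $k\ge1$. Its *interpolant* is $U(t)=u_{\lceil t/\tau\rceil}$.

Fix an initial datum $x_0\in D$ and a number $K\ge\max\{0,E(x_0)\}$. Call a discrete solution *admissible* if
$$d(u_0,x_0)\le K\tau,\qquad d(u_{-1},u_0)\le K\tau,\qquad E(u_{-1})\le K,\qquad E(u_0)\le K.$$

**Theorem 1.** *Assume (E1)–(E3). Every step $\tau\in(0,\tau_*)$ and pair $u_{-1},u_0\in D$ determine a unique discrete solution. Moreover, there is a curve $u:[0,\infty)\to X$ with $u(0)=x_0$ and the following properties.*

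**(a)** *The curve is in $AC^2$: there is $m\in L^2_{\rm loc}[0,\infty)$ such that $d(u(s),u(t))\le\int_s^t m$ for $0\le s\le t$.*

**(b)** *It satisfies the evolution variational inequality: for all $w\in D$ and $0\le s\le t$,*
$$\tfrac12d^2(u(t),w)-\tfrac12d^2(u(s),w)\le\int_s^t\Big[E(w)-E(u(r))+\tfrac\kappa2d^2(u(r),w)\Big]dr.$$

**(c)** *For every $T>0$, every admissible discrete solution with step $\tau\in(0,\tau_*)$ satisfies*
$$\sup_{0\le t\le T}d(U(t),u(t))\le C\sqrt\tau .$$
*Here $C$ depends only on $K$, $T$ and the fixed data $\tau_*$, $c_*$, $d(x_0,x_*)$.*

### Previous work

The main theorem of [8, §5.1] is Theorem 1 for separable $X$ and a sequence of steps $\tau_n\downarrow0$ with $\tau_n/\tau_{n+1}\in\mathbb N$. To recover it, let $K$ be the largest of the constants $K_0,\dots,K_3$ there. The bound $E(x_0)\le K$ then follows from (E1).

I know of no proof other than that of Matthes and Plazotta (see also the thesis [10]). Gallouët, Natale and Todeschi [7] prove convergence for a different BDF2 scheme in Wasserstein space. Chu and Jacobs [4] obtain higher rates for another Wasserstein scheme under smoothness assumptions. For the implicit Euler scheme, optimal error estimates are classical [9], [2, Chapter 4].

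The difficult part of [8] is the comparison of two discrete solutions. There the two-step inequality is factored using its characteristic roots and solved by convolution with a geometric kernel. The result is inserted into an exponentially weighted telescoping sum over two nested grids. This produces double and triple sums, which are estimated in a separate section by reindexing and Taylor expansion of the weights [8, §§5.2, 5.4].

### What is new

Two short arguments replace that calculation.

1. **Take a supremum over test points before summing** (Step 3). Let $r_k$ be the largest amount by which step $k$ violates a one-step inequality of implicit Euler type. Then $3r_k\le r_{k-1}+b_k$ with $r_0+\sum b_k=O(\tau)$. Hence $\sum r_k=O(\tau)$, and the recursion never has to be solved.

2. **Correct the squared distance for the time lag** (Step 4). For solutions $(u_k)$ and $(v_l)$ with steps $\tau$ and $\eta$, consider
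$$d^2(u_k,v_l)+2(k\tau-l\eta)\big(E(u_k)-E(v_l)\big).$$
The energy difference between the two solutions cancels from the estimate of each single increment of this quantity. This works for any ratio $\tau/\eta$.

Steps 1 and 5 are the standard arguments of [2, 8], included in full. Testing each solution against the other and telescoping through pairs of indices is also done in [8], and two-index comparisons go back to Crandall and Liggett [5]. No result from these works is assumed.

## 2. Proof of Theorem 1

Fix $T>0$. The letter $C$ denotes constants with the dependence stated in (c). For a discrete solution with step $\tau$, write
$$E_k=E(u_k),\qquad \delta_k=d(u_{k-1},u_k),\qquad f_k=f_k(w)=d^2(u_k,w),$$
and put $N=\lfloor (T+\tau_*)/\tau\rfloor\ge\lceil T/\tau\rceil$. The triangle inequality gives
$$f_{k-1}\le2f_k+2\delta_k^2,\qquad f_k\le2f_{k-1}+2\delta_k^2. \tag{1}$$
We use Gronwall's inequality in its elementary form: if nonnegative numbers satisfy $y_j\le(1+\alpha_j)y_{j-1}+\beta_j$ for $1\le j\le n$, then $y_n\le e^{\sum\alpha_j}\big(y_0+\sum\beta_j\big)$.

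### Step 1. The scheme and its variational inequality

Let $x,y\in D$, $\psi=\Psi_{\tau,x,y}$ and $\mu=\frac3{2\tau}-\kappa>0$. With $R=d(x_*,w)$, (E2) gives $\psi(w)\ge(\frac3{4\tau}-\frac1{2\tau_*})R^2-O(1+R)$, so $\psi$ is bounded below. By (E3) with $s=\frac12$,
$$\tfrac\mu4d^2(w,w')\le\psi(w)+\psi(w')-2\inf\psi\qquad(w,w'\in D).$$
So a minimizing sequence is Cauchy, and by (E1) its limit $\bar w$ is a minimizer.

Apply (E3) from $\bar w$ to $w\in D$, use $\psi(\gamma_s)\ge\psi(\bar w)$, divide by $s$ and let $s\downarrow0$. This gives
$$\tfrac\mu2d^2(\bar w,w)\le\psi(w)-\psi(\bar w).$$
In particular the minimizer is unique, and the scheme is well defined.

Now take $(x,y,\bar w)=(u_{k-2},u_{k-1},u_k)$, multiply by $4\tau$, and use $d^2(u_{k-2},u_k)\le2\delta_{k-1}^2+2\delta_k^2$. For all $k\ge1$ and $w\in D$ we obtain
$$3f_k-4f_{k-1}+f_{k-2}+2\delta_k^2-2\delta_{k-1}^2\le4\tau\big(E(w)-E_k\big)+2\kappa\tau f_k. \tag{2}$$
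The left side equals $H_k-H_{k-1}$, where
$$H_k=3f_k-f_{k-1}+2\delta_k^2 .$$
(In a Hilbert space, $H_k=|u_k-w|^2+|2u_k-u_{k-1}-w|^2$ is the quadratic form of Dahlquist's G-stability theory [6].)

### Step 2. A priori bounds

*There is a constant $C_0$, with the same dependence as $C$, such that every admissible discrete solution satisfies*
$$\max_{-1\le k\le N}\big(d(u_k,x_0)+|E_k|\big)\le C_0,\qquad\sum_{k=0}^N\delta_k^2\le C\tau,\qquad\sum_{k=1}^N|E_k-E_{k-1}|\le C. \tag{3}$$

First take $w=x_0$ in (2). From (E2) and $d^2(x_*,u_k)\le\frac54f_k+5d^2(x_*,x_0)$ we get $-4E_k\le C+\frac5{2\tau_*}f_k$. Since $2\kappa\le1/\tau_*$, it follows that
$$H_k-H_{k-1}\le C\tau+\frac{7\tau}{2\tau_*}f_k .$$
By (1), $H_k\ge f_k$ and $H_k\ge4f_k-3f_{k-1}$. Hence $f_k\le H_{k-1}+\frac14(H_k-H_{k-1})$, and therefore
$$\Big(1-\frac{7\tau}{8\tau_*}\Big)(H_k-H_{k-1})\le C\tau(1+H_{k-1}).$$
The first factor exceeds $\frac18$, and $H_0\le C$. Gronwall's inequality gives $d^2(u_k,x_0)\le H_k\le C$ for $0\le k\le N$. Then $E_k\ge-C$ by (E2). The index $k=-1$ is covered by admissibility and (E2).

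Next take $w=u_{k-1}$ in (2):
$$(5-2\kappa\tau)\delta_k^2-\delta_{k-1}^2\le4\tau(E_{k-1}-E_k). \tag{4}$$
Since $2\kappa\tau\le1$, summation gives
$$3\sum_{k=1}^N\delta_k^2\le\delta_0^2+4\tau(E_0-E_N)\le C\tau.$$
Inequality (4) also gives $(E_k-E_{k-1})^+\le\delta_{k-1}^2/(4\tau)$, so
$$\sum_{k=1}^N|E_k-E_{k-1}|=E_0-E_N+2\sum_{k=1}^N(E_k-E_{k-1})^+\le C .$$
In particular $E_k\le C$, which completes the proof of (3).

### Step 3. Reduction to a one-step inequality

Let $B=\{w\in D:\ d(w,x_0)+|E(w)|\le C_0\}$. For an admissible solution and $0\le k\le N$, define
$$A_k(w)=f_k-(1+\kappa\tau)f_{k-1}+2\tau\big(E_k-E(w)\big),\qquad r_k=\sup_{w\in B}A_k(w)^+ .$$
*We claim that*
$$\sum_{k=1}^Nr_k\le C\tau. \tag{5}$$

For $w\in B$ we have $|f_k-f_{k-1}|\le4C_0\delta_k$. Since $\delta_0\le K\tau$, this gives $r_0\le C\tau$. For $k\ge1$ and $w\in B$, inequality (2) gives
$$\begin{aligned}
3A_k-A_{k-1}
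&=\big[3f_k-4f_{k-1}+f_{k-2}+4\tau(E_k-E(w))\big]-\kappa\tau(3f_{k-1}-f_{k-2})+2\tau(E_k-E_{k-1})\\
&\le2\delta_{k-1}^2+\kappa\tau\big[2(f_k-f_{k-1})-(f_{k-1}-f_{k-2})\big]+2\tau(E_k-E_{k-1})\\
&\le2\delta_{k-1}^2+C\tau(\delta_k+\delta_{k-1})+2\tau|E_k-E_{k-1}|=:b_k .
\end{aligned}$$
Thus $3r_k\le r_{k-1}+b_k$. By (3) and $\tau\delta_k\le\tau^2+\delta_k^2$, we have $\sum_{k=1}^Nb_k\le C\tau$. Summing over $k$ yields $2\sum_{k=1}^Nr_k\le r_0+\sum_{k=1}^Nb_k\le C\tau$, which is (5).

### Step 4. Comparison of two solutions

*Let $(u_k)$ and $(v_l)$ be admissible, with steps $\tau\ge\eta$ and interpolants $U$ and $V$. Then*
$$d^2(U(t),V(t))\le C\tau\qquad(0\le t\le T). \tag{6}$$

Fix $t$ and start at $(k,l)=(0,0)$. As long as $\min\{k\tau,l\eta\}<t$, increase by one the index whose time is smaller, choosing either in a tie. This path ends at $(\lceil t/\tau\rceil,\lceil t/\eta\rceil)$. Along it, $|k\tau-l\eta|\le\tau$ and $u_k,v_l\in B$. Hence, along the path,
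$$Q_{k,l}:=d^2(u_k,v_l)+2(k\tau-l\eta)\big(E(u_k)-E(v_l)\big)+4C_0\tau\ \ge\ d^2(u_k,v_l).$$
For a move from $(k-1,l)$ to $(k,l)$, the definitions give the identity
$$Q_{k,l}-Q_{k-1,l}=A_k(v_l)+\kappa\tau\,d^2(u_{k-1},v_l)+2\big((k-1)\tau-l\eta\big)(E_k-E_{k-1}).$$
Consequently
$$Q_{k,l}\le(1+\kappa\tau)Q_{k-1,l}+r_k+2\tau|E_k-E_{k-1}| .$$
Let primes denote the quantities belonging to $(v_l)$. By symmetry, a move from $(k,l-1)$ to $(k,l)$ satisfies
$$Q_{k,l}\le(1+\kappa\eta)Q_{k,l-1}+r'_l+2\tau|E'_l-E'_{l-1}| .$$

Each step of either solution is used at most once. So the additive terms total at most $C\tau$, by (3) and (5), and the product of the factors is at most $e^{2\kappa(T+\tau_*)}$. Also $Q_{0,0}\le4K^2\tau^2+4C_0\tau\le C\tau$. Gronwall's inequality along the path proves (6).

### Step 5. Passage to the limit

Let $U_\tau$ be the interpolant of the solution with $u_{-1}=u_0=x_0$, which is admissible. By (6) and completeness, $U_\tau$ converges locally uniformly as $\tau\downarrow0$ to a curve $u$ with $u(0)=x_0$. Taking $V=U_\eta$ in (6) and letting $\eta\downarrow0$ proves (c).

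Let $m_\tau=\delta_k/\tau$ on $((k-1)\tau,k\tau]$. By (3), these functions are bounded in every $L^2(0,T)$. Along a diagonal sequence $\tau\downarrow0$ they converge weakly in each of these spaces to some $m$. With $s_\tau=\tau\lceil s/\tau\rceil$ and $t_\tau=\tau\lceil t/\tau\rceil$,
$$d(U_\tau(s),U_\tau(t))\le\int_{s_\tau}^{t_\tau}m_\tau\longrightarrow\int_s^tm .$$
This proves (a).

Finally, fix $w\in D$ and sum (2):
$$H_{\lceil t/\tau\rceil}-H_{\lceil s/\tau\rceil}\le4\int_{s_\tau}^{t_\tau}\Big[E(w)-E(U_\tau(r))+\tfrac\kappa2d^2(U_\tau(r),w)\Big]dr .$$
Since $\delta_k^2\le C\tau$, the left side tends to $2d^2(u(t),w)-2d^2(u(s),w)$. The integrands are uniformly bounded by (3), so (E1) and Fatou's lemma give (b). This completes the proof of Theorem 1. ∎

## 3. Complement: the sharp rates

This section is not needed for Theorem 1. Matthes and Plazotta left open the gap between order $\frac12$ and order $1$ [8, §1.1]. The answer depends on the initial datum.

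**The exponent $\frac12$ cannot be increased in general.** Take $X=[0,\infty)$, $E(x)=-x^p/p$ with $0<p<1$, and $u_{-1}=u_0=x_0=0$. Then (E1)–(E3) hold with $\kappa=0$. Here (b) says that $u'=u^{p-1}$ almost everywhere, while $u_1$ minimizes $\frac3{4\tau}w^2-w^p/p$. Hence
$$u(\tau)=\big((2-p)\tau\big)^{1/(2-p)},\qquad u_1=(2\tau/3)^{1/(2-p)} .$$
The error at time $\tau$ is a positive multiple of $\tau^{1/(2-p)}$, and this exponent tends to $\frac12$ as $p\downarrow0$.

In this example the slope of $E$ at $x_0$ is infinite. For finite slope, a refinement of Step 3 gives order one.

**Theorem 2.** *Assume (E1)–(E3) and*
$$\limsup_{w\to x_0}\frac{(E(x_0)-E(w))^+}{d(x_0,w)}<\infty.$$
*Then for every $T>0$ there is $C'$ such that $\sup_{[0,T]}d(U,u)\le C'\tau$ for all $\tau\in(0,\tau_*)$ and all admissible solutions with $E(u_0)\le E(x_0)+K\tau$.*

The last condition holds, for instance, if $u_0=x_0$. Order one is optimal, by the example $X=\mathbb R$, $E(x)=x^+$, $x_0=1$ in [8, §5.1]. The proof compares the steps $\tau$ and $\tau/2$, as is done for the Euler scheme in [1] and [3].

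*Proof.* Since $E$ is bounded on $B$, there is $S\ge0$ with $E(x_0)-E(w)\le S\,d(x_0,w)$ on $B$. Constants may now depend on $S$. By Theorem 1 we may assume $\tau\le\tau_*/4$.

*A sharper one-step inequality.* Set $\theta_k=2\kappa\tau+\frac14(\frac23)^k$. Then
$$\theta_k\le\tfrac12,\qquad \sum_{k=0}^N\theta_k\le C,\qquad 3\theta_k-2\theta_{k-1}=2\kappa\tau.$$
For $0\le k\le N$, define
$$P_k(w)=(1-\theta_k)f_k-f_{k-1}+\delta_k^2+2\tau\big(E_k-E(w)\big),\qquad\sigma_k=\sup_{w\in B}P_k(w).$$
We have $\sigma_k\ge P_k(u_k)=0$. For $w\in B$ and $\rho=d(u_0,w)$, we have $f_{-1}\ge(\rho-\delta_0)^2$ and $E_0-E(w)\le C(\tau+\rho)$. Thus $P_0\le-\frac14\rho^2+C\tau\rho+C\tau^2$, and so $\sigma_0\le C\tau^2$.

By (1), $2\kappa\tau f_k-3\theta_kf_k+\theta_{k-1}f_{k-1}\le2\theta_{k-1}\delta_k^2$. Estimating $3P_k-P_{k-1}$ by (2) and taking suprema therefore gives
$$3\sigma_k+2\tau(E_{k-1}-E_k)\le\sigma_{k-1}+\delta_{k-1}^2+(1+2\theta_{k-1})\delta_k^2. \tag{7}$$
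Put $Y_k=\sigma_k+\frac32\delta_k^2$. Inserting (4) into (7) and using $2\kappa\tau\le\theta_{k-1}$, we get
$$Y_k+2\sigma_k\le Y_{k-1}+\tfrac53\theta_{k-1}Y_k .$$
Since $\frac53\theta_{k-1}\le\frac56$, this implies $Y_k\le(1+10\theta_{k-1})Y_{k-1}$. Hence $Y_k\le C\tau^2$, and in particular $\delta_k\le C\tau$. Summing the last display then gives $\sum_{k=0}^N\sigma_k\le C\tau^2$.

So the numbers $e_k=\sigma_{k-1}+\sigma_k+2\theta_{k-1}\delta_k^2$ satisfy $\sum_{k=1}^Ne_k\le C\tau^2$. By the definition of $\sigma_k$ and by (7),
$$f_k-f_{k-1}\le2\tau\big(E(w)-E_k\big)-\delta_k^2+\theta_kf_k+e_k\qquad(w\in B), \tag{8}$$
$$2\tau(E_{k-1}-E_k)\le\delta_{k-1}^2+\delta_k^2+e_k. \tag{9}$$

*Halving the step.* Let $(v_l)$ be the solution with step $\tau/2$ and $v_{-1}=v_0=x_0$, and mark its quantities with primes. Put $z_k=d^2(u_k,v_{2k})$. For $1\le k\le N$, apply (8) to the three moves
$$(k-1,2k-2)\to(k-1,2k-1)\to(k,2k-1)\to(k,2k).$$
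At each of these index pairs, the squared distance is at most $2z_{k-1}+C\tau^2$. With $\Theta_k=\theta_k+\theta'_{2k-1}+\theta'_{2k}$, the three inequalities add up to
$$\begin{aligned}
z_k-z_{k-1}\le{}&\big[\tau(E_{k-1}-E_k)-\delta_k^2\big]+\big[\tau(E'_{2k-1}-E'_{2k})-(\delta'_{2k-1})^2-(\delta'_{2k})^2\big]\\
&+\Theta_k(2z_{k-1}+C\tau^2)+e_k+e'_{2k-1}+e'_{2k}.
\end{aligned}$$
By (9), the first bracket is at most $\frac12(\delta_{k-1}^2-\delta_k^2+e_k)$ and the second is at most $e'_{2k}$. Gronwall's inequality for $z_k+\frac12\delta_k^2$ gives $z_k\le C\tau^2$.

Since $\delta'_l\le C\tau$, it follows that $\sup_{[0,T]}d(U,U_{\tau/2})\le C\tau$. The same bound applies to $U_{\tau/2},U_{\tau/4},\dots$ with their respective steps, and these curves converge to $u$ by Theorem 1. Summing the geometric series gives $\sup_{[0,T]}d(U,u)\le2C\tau$. ∎
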